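\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\clip}{clip}

\title{Voting in Rounds When the Signal Distribution Is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voters choose between two alternatives whose merits depend on a hidden state. Han, Schoenebeck, Tao, and Xia proved that a poll followed by a majority vote has approximate strong equilibria, and that all of them reach the informed majority decision. Their voters receive binary signals whose distribution in each state is known. We remove both restrictions and allow any common prior over signal distributions on $k$ signals. If the signals are binary, or the prior has countably many distributions, two rounds reach the informed majority decision in equilibrium whenever any mechanism can reach it. This answers a question of Han et al. The equilibrium uses the final vote to audit the poll. In general $k$ rounds suffice and $k-1$ do not, while guaranteeing an equilibrium that is both pure and symmetric takes exactly $k+1$. Behind these results is a dichotomy for every number of rounds $r$, valid when all signal probabilities are positive. If $r$ adaptive linear measurements of the signal distribution, the last reduced to its sign, can determine the state with arbitrarily small error, then equilibria exist and all of them are asymptotically correct. Otherwise every strategy profile errs with probability bounded away from zero.
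\end{abstract}

\section{Introduction}

How much can an electorate learn from a straw poll? Suppose that a town must accept or reject a public health measure. Some residents support it regardless of the facts, some oppose it regardless of the facts, and the rest want it only if the risk is high. Everyone has a noisy private impression of the risk. The aim is the \emph{informed majority decision}: the one the majority would make if it knew the risk.

\citet{han2025art} show that one poll before the binding vote serves this aim well, even when groups of voters can deviate together. Every approximate strong equilibrium is asymptotically correct. One such equilibrium is very simple: the undecided voters report their impressions in the poll and then vote for what the tally suggests.

These voters know exactly how impressions are distributed at each risk level. In practice, a large number of worried respondents may indicate either a high risk or an alarmist town. Han et al.\ ask what happens when voters share only a prior over the possible signal models, and whether polls can still lead them to the right decision.

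\begin{center}
\textbf{When do polls lead strategic voters to the informed majority decision\\ if the signal distribution is unknown, and how many polls are needed?}
\end{center}

The difficulty is that a higher tally need no longer favor acceptance. Supporters of the measure may then gain by hiding their support.

\begin{ex}[Manipulating a poll]\label{ex:intro}
Supporters, opponents, and undecided voters each form a third of the town. The probability of a worrying signal is as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
Town & calm & calm & alarmist & alarmist\\
Risk & low & high & low & high\\ \hline
Probability of a worrying signal & 0.5 & 0.6 & 0.7 & 0.8\\
Prior probability & 0.15 & 0.15 & 0.55 & 0.15\\ \hline
\end{tabular}
\end{center}
In a single vote the expected tally is affine in the signal probability, so it cannot follow the alternating pattern. An honest poll reveals the column, and the measure then passes with probability about $0.3$. But if a tenth of the supporters answer ``reject'' in the poll, the estimated signal probability falls by $0.1$. The third column is mistaken for the second, and the measure passes with probability about $0.55$. Honest polling followed by sincere voting is therefore not an equilibrium.\hfill$\square$
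\end{ex}

\subsection{Our Contribution}

We study $r$-round voting, which consists of $r-1$ anonymous binary polls and a majority vote. We keep the preferences and the solution concept of \citet{han2025art}. The prior over signal distributions is arbitrary, and there are $k\ge2$ signals.

First, we determine when $r$ rounds work (Theorem~\ref{thm:main}). Under a geometric condition on the prior, which we call \emph{$r$-separability}, approximate strong equilibria exist and all of them reach the informed majority decision. If the condition fails and all signal probabilities are positive, even fully cooperative voters cannot reach it. Theorem~1 of Han et al., and the existence of equilibria in their model, are the case of two rounds, two signals, and two signal distributions.

Second, we count the rounds (Theorem~\ref{thm:rounds}). No mechanism can succeed unless the signal distribution determines the state. Under this necessary condition alone, two rounds suffice for binary signals. They also suffice for any number of signals if the prior has countably many signal distributions. For unrestricted priors the worst-case number of rounds is exactly $k$.

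Third, our equilibria can be made pure or symmetric, and we show that requiring both costs exactly one more round in the worst case (Theorem~\ref{thm:natural}).

Finally, we treat priors under which the signal distribution does not determine the state (Theorem~\ref{thm:general}). With binary signals and 0-1 utilities, and excluding exact posterior ties, two-round voting has equilibria for \emph{every} prior. All of them are asymptotically as accurate as an observer who sees every signal.

\subsection{Related Work and Discussion}

Strategic versions of the Condorcet Jury Theorem go back to \citet{austen1996} and \citet{feddersen1997}, and \citet{coughlan2000} adds a straw poll. The model with group deviations is due to \citet{schoenebeck2021} and \citet{han2023wisdom}. Both papers also allow more states and signals, but require the signals to be ordered consistently with the states, which fails in Example~\ref{ex:intro}. \citet{deng2024} and \citet{han2025bounded} study antagonistic preferences with known signal distributions. We do not consider such preferences.

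Uncertainty about signal probabilities is a known obstacle in one-round elections \citep{mandler2012}. The closest result on general information structures is that of \citet{barelli2022}. For one round, two alternatives, and common values, they characterize aggregation by a hyperplane separating the signal distributions. Our condition with $r=1$ is a version of theirs. With polls, two new issues arise: partisans can falsify the tallies, and later strategies can depend on the random fluctuations of earlier tallies.

Several ingredients of our proofs come from earlier work. The case analysis of deviating groups follows \citet{schoenebeck2021} and \citet{han2025art}. The latter also eliminate bad equilibria through a coalition of the undecided voters with one partisan camp. Voting to offset partisans appears in \citet{feddersen1996}, and disciplining reports by cross-checking is familiar from mechanism design \citep[e.g.,][]{gerardi2009}. Here there is no designer to perform the check, so it has to be built into the majority vote.

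\section{Preliminaries}

\paragraph{World States and Signals.}
There are $n$ agents, alternatives $\bA$ and $\bR$, and a set $\cS$ of $k\ge2$ signals. Nature draws a pair $(W,p)$ from a commonly known Borel prior $\mu$ on $\{L,H\}\times\Delta(\cS)$. We call $W$ the \emph{world state} and $p$ the \emph{model}. Neither is observed. Given $(W,p)$, the agents receive independent private signals with distribution $p$. A distribution over environments of \citet{han2025art} gives such a prior: draw the environment, draw the state, and let $p$ be the resulting signal distribution.

The prior is \emph{interior} if almost surely $p_s>0$ for all $s\in\cS$. It is \emph{identifiable} if $W$ is almost surely a Borel function of $p$.

\paragraph{Utilities and Types.}
Agent $i$ has a utility function $v_i:\{L,H\}\times\{\bA,\bR\}\to\{0,\dots,B\}$. The differences $d_i^w=v_i(w,\bA)-v_i(w,\bR)$ are nonzero and satisfy $d_i^H\ge d_i^L$. The agent is \emph{friendly} if both are positive, \emph{unfriendly} if both are negative, and \emph{contingent} otherwise. The case $B=1$ is that of \emph{0-1 utilities}.

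The three sets $F,U,C$ have commonly known sizes $n_F,n_U,n_C$. We assume that $n_F,n_U\le(\frac12-\gamma)n$ for some $\gamma>0$. The informed majority decision is thus $\bA$ in state $H$ and $\bR$ in state $L$. As $n$ grows, $\mu$, $B$, and $\gamma$ stay fixed.

\paragraph{Voting in $r$ Rounds.}
In each round $t=1,\dots,r$, all agents simultaneously vote for $\bA$ or $\bR$, and the number $x_t$ of votes for $\bA$ is announced. The winner is $\bA$ if $x_r>n/2$ and $\bR$ otherwise. The first $r-1$ rounds are the \emph{polls}. A strategy gives the probability of voting for $\bA$ in round $t$ as a function of the agent's signal and the history $x_{<t}$. Agents randomize independently. A profile is \emph{pure} if no agent randomizes, and \emph{symmetric} if agents with equal utility functions use equal strategies.

\paragraph{Fidelity.}
For a profile $\Sigma$, let
\[
e_H(\Sigma)=\Pr[W=H,\ \bR\text{ wins}],\qquad e_L(\Sigma)=\Pr[W=L,\ \bA\text{ wins}],\qquad e=e_H+e_L.
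\]
The \emph{fidelity} is $1-e(\Sigma)$. Write $q=\Pr[W=H\mid p]$. Since the signals are independent of $W$ given $p$, no mechanism has fidelity above $\E\max\{q,1-q\}$. This bound equals $1$ exactly when $\mu$ is identifiable.

\paragraph{Strong Bayes Nash Equilibrium.}
Let $u_i(\Sigma)$ be the ex-ante expected utility of agent $i$. A profile is an \emph{$\varepsilon$-strong BNE} if no group of agents can change their strategies so that no member loses and some member gains more than $\varepsilon$. A sequence $\{\Sigma_n\}$ is an \emph{$o(1)$-strong BNE} if each $\Sigma_n$ is an $\varepsilon_n$-strong BNE and $\varepsilon_n\to0$.

\section{Multi-round Voting and Equilibria}

The expected tally of a round is a linear function of $p$. A poll reveals its approximate value, while the final vote only compares it with a threshold. This suggests the following condition.

\begin{dfn}[Separability]
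An \emph{$r$-step linear test} consists of Borel maps $a_t:[-1,1]^{t-1}\to[-1,1]^{\cS}$ for $t=1,\dots,r$. At a model $p$ it successively measures $y_t=\ip{a_t(y_{<t})}{p}$. It answers $H$ if $y_r\ge0$ and $L$ otherwise. The prior is \emph{$r$-separable} if, for every $\eta>0$, some $r$-step linear test answers $W$ with probability at least $1-\eta$.
\end{dfn}

An $r$-separable prior is also $(r+1)$-separable, since a measurement can be repeated.

\begin{thm}[\textbf{Dichotomy for $r$ rounds}]\label{thm:main}
Consider $r$-round voting for any $r\ge1$.
\begin{enumerate}
\item If $\mu$ is $r$-separable, then there is a symmetric $o(1)$-strong BNE and there is a pure $o(1)$-strong BNE. Moreover, the fidelity of every $o(1)$-strong BNE converges to $1$.
\item If $\mu$ is interior and not $r$-separable, then there is $c>0$ such that every profile, for every $n$, has fidelity at most $1-c$.
\end{enumerate}
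\end{thm}

\paragraph{The Audit Profile.}
The equilibria are built from a test $(a_t)$ and a tolerance $\delta\in(0,1]$. Friendly agents always vote for $\bA$, and unfriendly agents always vote for $\bR$. The result of poll $t$ is read as
\[
\hat y_t=\clip\Big(\frac{2(x_t-n_F)}{n_C}-1\Big),
\]
where $\clip$ is projection onto $[-1,1]$. Write $a_{t,s}$ for coordinate $s$ of $a_t(\hat y_{<t})$. A contingent agent with signal $s$ votes for $\bA$ in round $t$ with probability $\sigma_{t,s}$, where
\begin{align}
\sigma_{t,s}&=\frac{1+a_{t,s}}2\qquad(t<r),\notag\\
\sigma_{r,s}&=\frac{n/2-n_F}{n_C}+\frac{\gamma}{2r}\Big[\sum_{t<r}(\hat y_t-a_{t,s})+\frac\delta2\,a_{r,s}\Big].\label{eq:audit}
\end{align}
The first term of \eqref{eq:audit} lies in $[\gamma,1-\gamma]$ and the bracket lies in $[-2r,2r]$, so this is a probability. The profile is symmetric. In its pure version, the $j$-th contingent agent votes for $\bA$ exactly when $j\le n_C\sigma_{t,s}$.

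\subsection{Proof Sketch for Theorem~\ref{thm:main}}

The sum in \eqref{eq:audit} compares the announced polls with the contingent agents' own signals. If nobody has deviated, its average over these agents is nearly zero, and the last term decides the election. Friendly agents can only lower the polls. If they do so noticeably, the sum becomes negative and $\bR$ wins. Unfriendly agents can only raise the polls, and doing so makes $\bA$ win. No individual needs to notice the manipulation. Groups that contain a contingent agent, or both kinds of partisans, cannot agree on a significant change.

To eliminate bad equilibria, the contingent agents join one partisan camp. Some members cancel the expected votes of the other camp, and the rest run the test. A small bias in the last round ensures that the partisans in the coalition do not lose.

For part 2, we convert an accurate profile into an accurate linear test. The key fact is that two models giving the same expected tallies along a typical history give that history comparable probabilities, with constants independent of $n$ and of the strategies. Hence the polls can be simulated from their expectations in such a way that rare events stay rare. The full proof is in Appendices~\ref{apx:tests}--\ref{apx:necessity}.

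\section{How Many Rounds Are Needed}

\begin{thm}[\textbf{Two rounds, and $k$ in the worst case}]\label{thm:rounds}\leavevmode
\begin{enumerate}
\item Every identifiable prior is $k$-separable.
\item Every identifiable prior with countably many models is $2$-separable.
\item For every $k\ge2$, some identifiable interior prior is not $(k-1)$-separable.
\end{enumerate}
\end{thm}

Thus, for binary signals or countably many models, two-round voting reaches the informed majority decision in equilibrium if and only if some mechanism reaches it. Part 3 shows that this statement cannot be extended to all priors once $k\ge3$.

\citet{han2025art} call an equilibrium natural if it is pure, symmetric, and easy to compute. With one additional round, the audit can be made natural.

\paragraph{The Checksum Profile.}
There is one poll for each signal $s$, in which a contingent agent votes for $\bA$ exactly when her signal is $s$. Friendly and unfriendly agents always vote for their preferred alternative. The $k$ tallies should add up to $kn_F+n_C$. If their sum is smaller, the contingent agents cast their final votes for $\bR$. If it is larger, they vote for $\bA$. Otherwise each votes sincerely, that is, for the alternative with the higher posterior expected utility given the reported signal counts. She votes for $\bR$ in a tie or if these counts are impossible.

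\begin{thm}[\textbf{Pure symmetric equilibria take $k+1$ rounds}]\label{thm:natural}\leavevmode
\begin{enumerate}
\item For every identifiable prior, the checksum profiles form an $o(1)$-strong BNE of $(k+1)$-round voting, with fidelity converging to $1$.
\item For every $k\ge2$, there are an identifiable interior prior with finitely many models and an electorate with 0-1 utilities for which $r$-round voting has no pure symmetric $o(1)$-strong BNE for any $2\le r\le k$.
\end{enumerate}
\end{thm}

\paragraph{Proof Sketch.}
Any model is determined by $k-1$ coordinates, and one generic measurement distinguishes countably many models. With only $k-2$ polls, some direction in the simplex remains unmeasured, and the final vote can make only one cut along it. For pure symmetric profiles there are only finitely many possible cuts, so we can place the models where the final vote cuts nothing. With at most $k-1$ polls, the friendly agents can then falsify the last poll along a direction that the earlier polls did not measure. The full proofs are in Appendices~\ref{apx:rounds} and~\ref{apx:natural}.

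\section{General Priors}

If $\mu$ is not identifiable, the natural target is the decision the majority would make on learning $p$. Call $\tau\in(0,1)$ a \emph{median belief} if, for some $\gamma>0$ and every $n$, each alternative is strictly preferred by at most $(\frac12-\gamma)n$ agents when state $H$ has probability $\tau$. Let $W^*=H$ if $q>\tau$ and $W^*=L$ otherwise. When $q\ne\tau$, a majority that knows $p$ prefers $\bA$ exactly if $W^*=H$.

\begin{thm}[\textbf{Priors that are not identifiable}]\label{thm:general}
Let $\mu$ be any prior, and let $\tau$ be a median belief with $\Pr[q=\tau]=0$. Then Theorem~\ref{thm:main} holds with separability and fidelity defined using $W^*$ in place of $W$, and with the utilities unchanged. In particular, its first part applies whenever $r\ge k$, and whenever $r\ge2$ if there are countably many models.
\end{thm}

With 0-1 utilities, $\tau=\frac12$ is a median belief. So if $\Pr[q=\frac12]=0$, then $k$-round voting has an $o(1)$-strong BNE, and in every one the fidelity with respect to $W$ converges to the optimum $\E\max\{q,1-q\}$.

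Some condition on ties is needed. If $q\equiv\frac12$ and all three types are present, contingent agents with 0-1 utilities are indifferent among all profiles. Either camp can join them and force its alternative, and one of the camps gains at least $\frac12$ by doing so. Theorem~\ref{thm:general} is proved in Appendix~\ref{apx:general}.

\section{Conclusion and Future Work}

For interior priors, incentives place no additional limit on reaching the informed majority decision. Whenever cooperative voters can reach it in $r$ rounds, equilibria exist and all of them reach it.

Several questions remain. Our converse uses positive signal probabilities, although none of our positive results do, and we have not characterized the priors that put weight on the boundary of the simplex. We also do not know the best equilibrium fidelity when there are too few rounds. Finally, as in \citet{han2025art}, groups commit to their deviations ex ante. Groups that form after a poll require a different solution concept.

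\appendix
\section{Full Proofs}

\subsection{Running a Linear Test by Voting}\label{apx:tests}

This subsection makes no use of utilities. A \emph{$\delta$-run} of a test at $p$ is a vector $\hat y\in[-1,1]^r$ with $|\hat y_t-\ip{a_t(\hat y_{<t})}{p}|\le\delta$ for all $t\le r$. A pair $(W,p)$ is \emph{clear} if every $\delta$-run at $p$ has $\hat y_r>0$ when $W=H$, and $\hat y_r<0$ when $W=L$.

\begin{lem}\label{lem:robust}
If $\mu$ is $r$-separable and $\eta>0$, then for some test and some $\delta\in(0,1]$, the pair $(W,p)$ is clear with probability at least $1-\eta$.
\end{lem}

\begin{proof}
Take a test with error below $\eta/4$, and replace $a_r$ by $(a_r+\theta\one)/2$. For small $\theta>0$, the new $y_r$ has strictly the correct sign outside an event of probability $\eta/2$.

By the theorems of Lusin and Tietze, each $a_t$ can be replaced by a continuous map into $[-1,1]^{\cS}$ that agrees with it at $y_{<t}$ with probability at least $1-\eta/(4r)$. When all these agreements hold, the measurements are unchanged. Hence, for some $\lambda>0$, the continuous test has the correct sign and $|y_r|>\lambda$ with probability at least $1-\eta$. By uniform continuity and induction on $t$, if $\delta$ is small then every $\delta$-run at every $p$ satisfies $|\hat y_r-y_r|<\lambda$.
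\end{proof}

We will use the following concentration bound. Fix $p$, a group of agents, and their strategies. Draw in advance the vote that each member would cast after each history. There are at most $r(n+1)^{r-1}$ histories, and for each one the votes are independent across agents. By Hoeffding's inequality, with probability at least
\begin{equation}\label{eq:conc}
1-2r(n+1)^{r-1}\exp(-2n^{1/3})=1-o(1),
\end{equation}
the group's tally is within $n^{2/3}$ of its mean after \emph{every} history.

Call a profile \emph{$\eta$-protected} if $e_L\le\eta$ however the agents in $F$ change their strategies, and $e_H\le\eta$ however the agents in $U$ change theirs. Such a profile has $e\le2\eta$.

\begin{lem}\label{lem:audit}
If $\mu$ is $r$-separable, there are $\eta_n$-protected profiles with $\eta_n\to0$. They can be chosen symmetric, and they can be chosen pure.
\end{lem}

\begin{proof}
Fix $\eta$, take the test and $\delta$ from Lemma~\ref{lem:robust}, and use either version of the audit profile. After each fixed history, the mean tally of $C$ is within $1$ of $n_C\ip{\sigma_t}{p}$. Assume that $(W,p)$ is clear and that the event in \eqref{eq:conc} holds for $C$. The tally of $C$ is then always within $2n^{2/3}$ of $n_C\ip{\sigma_t}{p}$. Put
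\[
z_t=\ip{a_t(\hat y_{<t})}{p},\qquad \zeta=\frac{4r\,n^{2/3}}{\gamma\,n_C}.
\]
Since $n_C\ge2\gamma n$, we have $\zeta\le\delta^2/(2r)$ for large $n$.

Let the friendly agents vote arbitrarily. They cast at most $n_F$ votes for $\bA$ in each round, and the unfriendly agents cast none. Therefore
\[
z_t-\hat y_t\ge-\zeta\quad(t<r),\qquad
x_r\le\frac n2+\frac{\gamma n_C}{2r}\Big[\sum_{t<r}(\hat y_t-z_t)+\frac\delta2z_r+\zeta\Big].
\]
If $\bA$ wins, then
\[
\sum_{t<r}(z_t-\hat y_t)<\frac\delta2z_r+\zeta .
\]
Every summand is at least $-\zeta$. It follows that $z_r\ge-2r\zeta/\delta\ge-\delta$, and that every summand is at most $\delta/2+r\zeta\le\delta$. Thus $(\hat y_{<r},\max\{z_r,0\})$ is a $\delta$-run at $p$. Its last entry is nonnegative, so $W=H$.

If instead the unfriendly agents vote arbitrarily, then $\hat y_t-z_t\ge-\zeta$ for $t<r$, and a win for $\bR$ gives $\sum_{t<r}(\hat y_t-z_t)\le-\frac\delta2z_r+\zeta$. In the same way $(\hat y_{<r},\min\{z_r,0\})$ is a $\delta$-run, so $W=L$.

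The profile is therefore $2\eta$-protected for all large $n$. Now let $\eta$ decrease to $0$ slowly enough with $n$.
\end{proof}

\begin{lem}\label{lem:takeover}
Let $\mu$ be $r$-separable. Against any sequence of strategies of $U$, the agents in $F\cup C$ have strategies for which $e\to0$ and $e_L\ge e_H$. Against any sequence of strategies of $F$, the agents in $U\cup C$ have strategies for which $e\to0$ and $e_H\ge e_L$.
\end{lem}

\begin{proof}
We prove the first claim; the second is symmetric. Fix $\eta$ and apply Lemma~\ref{lem:robust}. Pair each unfriendly agent with a distinct agent of $F\cup C$. For each signal and history, the partner votes for $\bA$ with the probability with which the unfriendly agent would vote for $\bR$. Each pair then has mean tally $1$, for every model and history.

There remain $m=n-2n_U\ge2\gamma n$ agents. They read the tallies as $\hat y_t=\clip((2x_t-n)/m)$, and on signal $s$ they vote for $\bA$ with probability $(1+a_t(\hat y_{<t})_s)/2$ in every round, including the last. The mean total tally is $\frac n2+\frac m2\ip{a_t(\hat y_{<t})}{p}$. By \eqref{eq:conc}, $\hat y$ is a $\delta$-run with probability $1-o(1)$. Since $\bA$ wins exactly when $\hat y_r>0$, the error is at most $\eta+o(1)$. Letting $\eta\to0$ slowly gives profiles $\Sigma^0_n$ with $e(\Sigma_n^0)\to0$.

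For $\lambda\in[0,1]$, define $\Sigma_n^\lambda$ by letting each agent of $F\cup C$ independently replace her final vote with $\bA$ with probability $\lambda$. Both errors are continuous in $\lambda$. Also $e_H$ is nonincreasing, and it vanishes at $\lambda=1$ because $F\cup C$ is a strict majority. Take the least $\lambda$ with $e_L\ge e_H$. Either $\lambda=0$, or $e_L=e_H\le e_H(\Sigma_n^0)$. In both cases $e(\Sigma_n^\lambda)\le2e(\Sigma_n^0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, Part 1}\label{apx:incentives}

Let $u_i^*$ be the expected utility of agent $i$ when the correct alternative always wins. Then $u_i=u_i^*-d_i^He_H+d_i^Le_L$, which we write as
\begin{equation}\label{eq:utility}
u_i(\Sigma)=u_i^*-\ell_i(\Sigma)+b_i\,\big(e_L(\Sigma)-e_H(\Sigma)\big),
\end{equation}
where
\[
(b_i,\ \ell_i)=
\begin{cases}
\big(d_i^L,\ (d_i^H-d_i^L)\,e_H\big)& i\in F,\\
\big(d_i^H,\ (d_i^H-d_i^L)\,e_L\big)& i\in U,\\
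\big(0,\ d_i^He_H+|d_i^L|\,e_L\big)& i\in C.
\end{cases}
\]
We use only the following three properties, which hold here with $\beta=1$.
\begin{enumerate}
\item[(U1)] We have $0\le\ell_i\le2Be$. For a constant $\beta>0$, we have $b_i\in[\beta,B]$ on $F$, $b_i\in[-B,-\beta]$ on $U$, and $b_i=0$ on $C$.
\item[(U2)] Along any sequence of profiles and contingent agents $i$, if $\ell_i\to0$ then $e\to0$.
\item[(U3)] If $e_H(\Sigma_n)$ is bounded away from $0$ and $e(\Sigma_n')\to0$, then eventually $\ell_i(\Sigma_n')\le\ell_i(\Sigma_n)$ for all $i\in F$. The same holds with $e_L$ and $U$ in place of $e_H$ and $F$.
\end{enumerate}
If a deviation from $\Sigma$ to $\Sigma'$ changes $e_L-e_H$ by $z$, then agent $i$ gains $\ell_i(\Sigma)-\ell_i(\Sigma')+b_iz$.

\begin{lem}\label{lem:protected}
If $\Sigma_n$ is $\eta_n$-protected and $\eta_n\to0$, then $\{\Sigma_n\}$ is an $o(1)$-strong BNE.
\end{lem}

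\begin{proof}
Take any sequence of deviations to profiles $\Sigma_n'$ by groups $D_n$ in which no member loses. By (U1), member $i$ gains at most $4B\eta_n+b_iz_n$.

If $D_n$ contains a contingent agent $i$, then $\ell_i(\Sigma'_n)\le4B\eta_n$. By (U2), $e(\Sigma'_n)\to0$, and hence $z_n\to0$, along such $n$. If $D_n$ meets both $F$ and $U$, then $|z_n|\le4B\eta_n/\beta$, since neither side loses. If $D_n\subseteq F$, then $z_n\le e_L(\Sigma'_n)+e_H(\Sigma_n)\le2\eta_n$. If $D_n\subseteq U$, then likewise $z_n\ge-2\eta_n$. In all cases the largest gain of a member tends to $0$.
\end{proof}

Lemmas~\ref{lem:audit} and~\ref{lem:protected} give the existence claims.

Now suppose that $e(\Sigma_n)$ is bounded away from $0$ along a subsequence. By symmetry, after passing to a further subsequence, we may assume $e_H(\Sigma_n)\ge e_L(\Sigma_n)$. Let $F\cup C$ deviate as in Lemma~\ref{lem:takeover}. Then $z_n\ge0$, so by (U3) no friendly agent loses when $n$ is large. By (U1) and (U2), the gain of every contingent agent is eventually at least a positive constant. So $\{\Sigma_n\}$ is not an $o(1)$-strong BNE.\hfill$\square$

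\subsection{Proof of Theorem~\ref{thm:main}, Part 2}\label{apx:necessity}

We begin with a standard estimate.

\begin{lem}\label{lem:stirling}
For $\kappa,T>0$ there are $m_0,\Gamma_0\ge1$, depending only on $\kappa,T,k$, with the following property. Suppose that $m\ge m_0$, that $\min_sp_s\ge\kappa$, and that $\nu\in\mathbb Z^{\cS}$ has sum $m$ and $\|\nu-mp\|_\infty\le T\sqrt m$. Then $\nu$ is positive, and its $\mathrm{Multinomial}(m,p)$ probability is within a factor $\Gamma_0$ of $m^{-(k-1)/2}$.
\end{lem}

\begin{proof}
For large $m$ we have $\kappa m/2\le\nu_s\le m$. By Stirling's formula, the probability is within a constant factor of $(m/\prod_s\nu_s)^{1/2}\exp(-m\,\mathrm{KL}(\nu/m\,\|\,p))$. Finally, $0\le m\,\mathrm{KL}(\nu/m\,\|\,p)\le\sum_s(\nu_s-mp_s)^2/(mp_s)\le kT^2/\kappa$.
\end{proof}

Fix $n$ and a pure profile. Write $X_t$ for the random tallies and $\Pr_p$ for probability given the model $p$. For a history $x$ of length $t$, we abbreviate the event $X_{\le t}=x$ by $x$. Let $g_t(x_{<t})\in\{0,\dots,n\}^{\cS}$ count, for each signal, the agents who would vote for $\bA$ on that signal after $x_{<t}$.

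Given $x_{<t}$, put two agents in the same \emph{level-$t$ class} if, along this history, they use the same map from signals to votes in each of the rounds $1,\dots,t$. Level $0$ has one class, and every level has at most $K=2^{kr}$ classes. Let $n_c$ be the size of class $c$, and let $N_c\in\mathbb Z^{\cS}$ count its signals.

For $j\le t$, the tally that would follow $x_{<j}$ is a linear function $M_jN$ of the array $N=(N_c)$, with coefficients in $\{0,1\}$. By induction on the rounds,
\begin{equation}\label{eq:history}
X_{\le t}=x_{\le t}\quad\Longleftrightarrow\quad M_jN=x_j\ \text{ for all }j\le t.
\end{equation}
Define $Z_t=\sum_c\|N_c-n_cp\|_2^2/n_c$, where the sum is over the level-$t$ classes of the realized history, and let $Z=Z_0+\dots+Z_r$. The next lemma shows that the counts have their usual fluctuations, although the classes are chosen adaptively.

\begin{lem}\label{lem:typical}
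For every $p$, we have $\E_pZ\le K':=(r+1)(1+rK)$.
\end{lem}

\begin{proof}
Clearly $\E_pZ_0\le1$. Condition on $X_{\le t}$ and on the level-$t$ counts. By \eqref{eq:history}, this is the same as conditioning on the counts of a fixed partition. The signals are therefore uniformly arranged within each class, and the level-$(t+1)$ classes are determined. For such a class $c'\subseteq c$, the vector $N_{c'}$ is multivariate hypergeometric, with mean $n_{c'}N_c/n_c$ and total variance at most $n_{c'}$. Its term in $Z_{t+1}$ has conditional mean at most $1+n_{c'}\|N_c/n_c-p\|_2^2$. Summing gives $\E_pZ_{t+1}\le K+\E_pZ_t$.
\end{proof}

\begin{lem}\label{lem:transfer}
For $\kappa,T>0$ there is $\Gamma\ge1$, depending only on $\kappa,T,k,r$, with the following property. Let all entries of $p$ and $p'$ be at least $\kappa$. Let $x$ be a history of length $t\le r-1$ with $\ip{g_j(x_{<j})}{p'-p}=0$ for all $j\le t$. Then
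\[
\Pr\nolimits_p[x,\ Z\le T]\le\Gamma\Pr\nolimits_{p'}[x].
\]
If moreover $t=r-1$ and $\ip{g_r(x)}{p'-p}\ge0$, then
\[
\Pr\nolimits_p[x,\ Z\le T,\ \bA\text{ wins}]\le\Gamma\Pr\nolimits_{p'}[x,\ \bA\text{ wins}].
\]
\end{lem}

\begin{proof}
We prove the second inequality, using the level-$r$ classes of $x$. The first has the same proof with level-$t$ classes and no constraint on the final round.

For a set $J$ of classes, let $\mathcal K_J$ be the cone of real arrays $\Delta$ satisfying
\[
\Delta_c=0\ \ (c\notin J),\qquad \sum_s\Delta_{c,s}=0\ \ (\text{all }c),\qquad M_j\Delta=0\ \ (j\le t),\qquad M_r\Delta\ge0.
\]
Suppose that all classes outside $J$ have size at most $m$, where $m\ge1$. The array $\xi_c=n_c(p'-p)$ satisfies $M_j\xi=\ip{g_j(x_{<j})}{p'-p}$. It therefore meets all constraints except the first group, each of which it violates by at most $m$.

The bound of \citet{hoffman1952} states that the distance from a point to a nonempty polyhedron is at most its largest constraint violation times a constant depending only on the constraint matrix. So $\mathcal K_J$ has a point within $O(m)$ of $\xi$. As a rational polyhedral cone, $\mathcal K_J$ is generated by finitely many integer vectors. Rounding down the coefficients of these generators gives an integer point of the cone at a further distance $O(1)$. Only finitely many constraint systems occur for given $k$ and $r$. Hence, for a constant $h=h(k,r)\ge1$, there is an integer array $\Delta\in\mathcal K_J$ with
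\begin{equation}\label{eq:shift}
\|\Delta-\xi\|_\infty\le hm.
\end{equation}

We now choose $J$. Take $m_0$ and $\Gamma_0$ from Lemma~\ref{lem:stirling} with parameters $\kappa$ and $\sqrt T+1$, and set $m_{i+1}=m_i+(hm_i)^2$. One of the $K+1$ intervals $(m_i,m_{i+1}]$, $0\le i\le K$, contains no class size. Let $J$ consist of the classes larger than $m_{i+1}$, and apply \eqref{eq:shift} with $m=m_i$.

Let $N$ be a count array that occurs in the event on the left of the desired inequality. For $c\in J$, we have $\|N_c-n_cp\|_\infty\le\sqrt{Tn_c}$ and
\[
\|N_c+\Delta_c-n_cp'\|_\infty\le\sqrt{Tn_c}+hm_i\le(\sqrt T+1)\sqrt{n_c}.
\]
So $N_c+\Delta_c$ is a valid count vector, and $\Pr_p[N_c]\le\Gamma_0^2\Pr_{p'}[N_c+\Delta_c]$. For $c\notin J$ we have $\Delta_c=0$ and $\Pr_p[N_c]\le\kappa^{-m_K}\Pr_{p'}[N_c]$. The classes of the fixed history $x$ have independent counts, so $\Pr_p[N]\le\Gamma\Pr_{p'}[N+\Delta]$ with $\Gamma=(\Gamma_0^2\kappa^{-m_K})^K$.

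By \eqref{eq:history} and the definition of the cone, the array $N+\Delta$ produces the history $x$ and a win for $\bA$. The map $N\mapsto N+\Delta$ is injective, so summing over $N$ completes the proof.
\end{proof}

Call $(p,x)$ \emph{typical} if $\min_sp_s\ge\kappa$, $\Pr_p[x]>0$, and $\Pr_p[Z\le T\mid x]\ge\frac12$. By Lemma~\ref{lem:typical} and Markov's inequality, for each $t$ the pair $(p,X_{\le t})$ is atypical with probability at most
\[
\omega=\mu\big(\min_sp_s<\kappa\big)+2K'/T.
\]
Since $\mu$ is interior, $\omega$ can be made arbitrarily small. If $(p,x)$ is typical and $p'$ is as in Lemma~\ref{lem:transfer}, then
\begin{equation}\label{eq:compare}
\Pr\nolimits_p[x]\le2\Gamma\Pr\nolimits_{p'}[x].
\end{equation}

Suppose now that some sequence of profiles, with arbitrary numbers of agents, has $e\to0$. We must show that $\mu$ is $r$-separable. Drawing all random choices in advance expresses each profile as a mixture of pure profiles, so we may assume that the profiles are pure. All limits below are along this sequence. Put $Y_t=\ip{g_t(X_{<t})}{p}$.

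\paragraph{Step 1: The final vote can be replaced by a threshold.}
Let $I=(X_{<r},Y_{<r})$. Given $I$, draw $(W,p)$ and $(W',p')$ independently from the posterior, and let $Y_r$ and $Y'_r$ be their last measurements. Both models give the measurements $Y_{<r}$ along $x=X_{<r}$. An \emph{inversion} is the event that $W=H$, $W'=L$, and $Y_r\le Y_r'$. Let $\iota$ be its probability.

Suppose that an inversion occurs, that $(p,x)$ and $(p',x)$ are typical, and that $\Pr_p[\bR\text{ wins}\mid x]\le\frac14$. Lemma~\ref{lem:transfer} and \eqref{eq:compare} give
\[
\Pr\nolimits_{p'}[x,\ \bA\text{ wins}]\ge\frac{\Pr_p[x]}{4\Gamma}\ge\frac{\Pr_{p'}[x]}{8\Gamma^2}.
\]
So an inversion requires an atypical pair, or conditional error above $\frac14$ at $(H,p,x)$, or conditional error at least $1/(8\Gamma^2)$ at $(L,p',x)$. By Markov's inequality,
\[
\iota\le2\omega+4e_H+8\Gamma^2e_L.
\]
Taking the limit and then letting $\omega\to0$ shows that $\iota\to0$.

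For $\lambda>0$, let $\theta(I)$ be the least $\theta$ with $\Pr[W=H,\ Y_r\le\theta\mid I]\ge\lambda$, or $n+1$ if there is none. This is a Borel function with values in $[0,n+1]$. We have $\Pr[W=H,\ Y_r<\theta(I)]\le\lambda$. By the conditional independence of the two draws, $\Pr[W=L,\ Y_r\ge\theta(I)]\le\iota/\lambda$. If $\lambda\to0$ slowly enough, the rule
\begin{equation}\label{eq:rule}
\text{answer $H$ exactly when }Y_r\ge\theta(X_{<r},Y_{<r})
\end{equation}
has error tending to $0$.

\paragraph{Step 2: The polls can be simulated.}
Let $I_t=(X_{<t},Y_{\le t})$, and fix a Borel version $\pi_t$ of the conditional law of $X_t$ given $I_t$. In the \emph{simulation}, we draw $(W,p)$ from $\mu$ and, for $t=1,\dots,r-1$, measure $Y_t$ and draw $X_t$ from $\pi_t(\cdot\mid I_t)$. No signals are used.

Let $P_t$ and $Q_t$ be the laws of $(W,p,X_{\le t})$ in the game and in the simulation. We claim that $Q_t$ is contiguous to $P_t$ in Le Cam's sense: for any sequence of events $E$, if $P_t(E)\to0$ then $Q_t(E)\to0$. We use induction, starting from $Q_0=P_0$.

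Let $\tilde P_t$ be the law obtained by sampling from $P_{t-1}$ and then applying $\pi_t$. It can be realized as follows. Draw $(W',p',X_{\le t})$ from $P_t$, and then draw a fresh pair $(W,p)$ from the posterior given $I_t$. Then $(W,p,X_{\le t})$ has law $\tilde P_t$, and $p$ and $p'$ almost surely give the same measurements $Y_{\le t}$.

Outside an event of probability $2\omega$, both $(p',X_{\le t})$ and $(p,X_{<t})$ are typical. For such values, two applications of \eqref{eq:compare} give
\[
\Pr\nolimits_{p'}[x_t\mid x_{<t}]=\frac{\Pr_{p'}[x_{\le t}]}{\Pr_{p'}[x_{<t}]}\le4\Gamma^2\,\frac{\Pr_{p}[x_{\le t}]}{\Pr_{p}[x_{<t}]}=4\Gamma^2\Pr\nolimits_p[x_t\mid x_{<t}].
\]
The left side is the conditional law of $X_t$ given $(W,p,W',p',X_{<t})$, and $(W,p,X_{<t})$ has law $P_{t-1}$. Summing over $x_t$ and integrating, we obtain
\[
\tilde P_t(E)\le2\omega+4\Gamma^2P_t(E).
\]
Since $\omega$ is arbitrary, $P_t(E)\to0$ implies $\tilde P_t(E)\to0$. The probability of $E$ under $\pi_t$, as a function of $(W,p,X_{<t})$, then tends to $0$ in $P_{t-1}$-probability. By induction it also tends to $0$ in $Q_{t-1}$-probability. It is bounded, so $Q_t(E)\to0$.

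\paragraph{Step 3: The linear test.}
By Steps 1 and 2, the error of rule \eqref{eq:rule} tends to $0$ in the simulation. Implement the kernels $\pi_t$ with independent uniform random numbers, and fix values of these numbers for which the error is at most its average. Then $X_{<t}$ is a Borel function of $Y_{<t}$. The maps
\[
a_t=\frac{g_t(X_{<t})}{n+1}\quad(t<r),\qquad a_r=\frac{g_r(X_{<r})-\theta(X_{<r},Y_{<r})\one}{n+1}
\]
form an $r$-step linear test with the same answers as \eqref{eq:rule}. Hence $\mu$ is $r$-separable.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:rounds}}\label{apx:rounds}

For part 1, measure $k-1$ coordinates of $p$. They determine $p$, and hence $W$. Take $a_k=\one$ or $a_k=-\one$ accordingly. For part 2, choose $a_1$ outside the countably many hyperplanes orthogonal to a difference of two distinct models. Then $y_1$ determines $p$, and we finish in the same way.

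For part 3, let $d=k-1$. Let $p$ be uniform on a $d$-dimensional ball in the relative interior of $\Delta(\cS)$, and rescale distances so that its radius is $1$. Let $W=H$ exactly when $p$ is within distance $\frac12$ of the center.

Consider any $d$-step test. Given the earlier measurements, each new measurement is a fixed linear function. By induction and Fubini's theorem, the law of $p$ given $y_{<d}$ is uniform on an affine section of the ball, of some dimension $j$ with $1\le j\le d$. With probability at least $4^{-d}$, this section is at distance $\rho\le\frac14$ from the center. On such a section,
\[
\Pr[W=H\mid y_{<d}]=\Big(\frac{1/4-\rho^2}{1-\rho^2}\Big)^{j/2}\in\big[5^{-d/2},\tfrac12\big].
\]
Reflection through the center of the section preserves both this law and $W$. Since $y_d$ is affine on the section, at least one point of each reflected pair receives the same answer as the center of the section. So that answer is given on at least half of the mass of each state. The error of the test is therefore at least $\frac12\,4^{-d}5^{-d/2}$.\hfill$\square$

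\subsection{Proof of Theorem~\ref{thm:natural}}\label{apx:natural}

\paragraph{Part 1.}
Without deviations, the polls reveal the signal counts of the $n_C$ contingent agents, which are a sufficient statistic for their signals. An infinite sequence of signals determines $p$, and hence $W$. By martingale convergence, the posterior probability of the true state tends to $1$ in probability. When it exceeds $B/(B+1)$, all contingent agents vote correctly. Thus $e\to0$.

Friendly deviators can only lower tallies. If they lower any poll, the checksum is too small and $\bR$ wins. If they lower none, the other agents' final votes are unchanged. So, for every realization of the signals, they cannot turn a win for $\bR$ into a win for $\bA$. The symmetric statement holds for unfriendly deviators. The profile is therefore $e$-protected, and Lemma~\ref{lem:protected} applies.

\paragraph{Part 2.}
Take 0-1 utilities and $n_F=n_U=\lfloor n/3\rfloor$. Let $G=\{0,1,2,3\}^{\cS}$. Choose a positive model $p^0$ with $\ip{g}{p^0}\ne\frac32$ for all $g\in G$. Choose a finite set $V=-V$ of nonzero integer vectors with coordinate sum $0$, such that any list of at most $k-2$ vectors of $G$ has a common orthogonal vector in $V$. This is possible because each list imposes at most $k-1$ homogeneous integer equations on $k$ unknowns. Finally, choose $\theta>0$ so small that every $p^0+\theta v$ is positive and
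\begin{equation}\label{eq:margin}
\theta\,|\ip gv|<\min\Big\{\tfrac13,\ \big|\ip g{p^0}-\tfrac32\big|\Big\}\qquad(g\in G,\ v\in V).
\end{equation}
The prior gives probability $\frac23$ to $(L,p^0)$ and spreads the remaining $\frac13$ evenly over the pairs $(H,p^0+\theta v)$, $v\in V$.

Let $2\le r\le k$, and suppose that a pure symmetric $o(1)$-strong BNE exists. By Theorems~\ref{thm:main} and~\ref{thm:rounds}, its fidelity tends to $1$. Friendly agents thus have utility $\frac13+o(1)$. We construct a deviation that gives them at least $\frac23-o(1)$.

Play under the profile is determined by the signal counts $N=(N_F,N_U,N_C)$ of the three types. Let $f_t(x_{<t})\in G$ count, for each signal, the types that vote for $\bA$ on it after $x_{<t}$. Put $\Delta_v=\lfloor\theta n/3\rfloor v$, and let $N^v$ be obtained by adding $\Delta_v$ to each of the three count vectors. After a fixed history, replacing $N$ by $N^v$ changes the tally by $\ip{f_t}{\Delta_v}$.

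For any fixed $T$, Lemma~\ref{lem:stirling} gives $\Pr_{p^0}[N]=O(\Pr_{p^0+\theta v}[N^v])$, uniformly over triples whose vectors are within $T\sqrt n$ of $np^0/3$. These triples have probability $1-O(T^{-2})$ under $p^0$. Under $p^0+\theta v$, the winner is $\bA$ with probability $1-o(1)$. Hence, under $p^0$, the triple $N$ is \emph{good} with probability $1-o(1)$, in the following sense: its vectors are within $n^{2/3}$ of $np^0/3$, and the profile elects $\bA$ at $N^v$ for every $v\in V$. By independence and averaging, we can fix a count vector $N_F^0$ such that $N=(N_F^0,N_U,N_C)$ is good with probability $1-o(1)$ under $p^0$.

The friendly agents now ignore their signals. After each history they cast as many votes for $\bA$ as the profile would with counts $N_F^0$, with one exception. In round $r-1$ they select $v\in V$ orthogonal to $f_1,\dots,f_{r-2}$, which the history determines, and change their number of votes for $\bA$ by $\ip{f_{r-1}}{\Delta_v}$. By \eqref{eq:margin}, this change has size at most $n/9$, which is at most $n_F/2$ for large $n$. So it is feasible for at least one of $v$ and $-v$, and they select that one.

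All $r-1$ polls now coincide with those of the profile at $N^v$. If $N$ is good, the final tally is $\frac n3\ip{f_r}{p^0}+O(n^{2/3})$, while the final tally of the profile at $N^v$ is $\frac n3\ip{f_r}{p^0+\theta v}+O(n^{2/3})$. By \eqref{eq:margin}, these lie on the same side of $n/2$ for large $n$, so $\bA$ wins. Every friendly agent gains at least $\frac13-o(1)$, a contradiction.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:general}}\label{apx:general}

Let $b_i=\tau d_i^H+(1-\tau)d_i^L$, and redefine $F$, $U$, and $C$ as the agents with $b_i>0$, $b_i<0$, and $b_i=0$. The size bounds hold because $\tau$ is a median belief. Define $e_H$, $e_L$, and $u_i^*$ using $W^*$. Appendices~\ref{apx:tests} and~\ref{apx:necessity} do not involve utilities, so they apply to the law of $(W^*,p)$. For Appendix~\ref{apx:incentives} it suffices to verify \eqref{eq:utility} and (U1)--(U3).

Given $p$, the winner is independent of $W$, and agent $i$ values $\bA$ over $\bR$ by $b_i+(d_i^H-d_i^L)(q-\tau)$. So \eqref{eq:utility} holds with
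\[
\ell_i=(d_i^H-d_i^L)\,\Lambda,\qquad \Lambda=\E\big[\,|q-\tau|\cdot\one\{\text{the winner is wrong for }W^*\}\big].
\]
The numbers $b_i$ lie in a fixed finite subset of $[-B,B]$, and $\Lambda\le e$. This gives (U1).

For every $\lambda>0$ we have $\Lambda\ge\lambda\,(e-\Pr[|q-\tau|<\lambda])$. Since $\Pr[q=\tau]=0$, it follows that $\Lambda\to0$ if and only if $e\to0$. This gives (U3). It also gives (U2), because $b_i=0$ forces $d_i^H-d_i^L\ge2$.

Finally, the law of $(W^*,p)$ is identifiable, so the last sentence of the theorem follows from Theorem~\ref{thm:rounds}.\hfill$\square$

\end{document}
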